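\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\A}{{\mathcal A}}
\newcommand{\s}{{\mathfrak s}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{{\sc Remark}}
\newtheorem{example}[thm]{{\sc Example}}

\begin{document}

\title{Characteristic varieties of binomial arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the first cohomology of all rank one local systems on the
complement to any arrangement of hyperplanes $x_i=0$, $x_i=cx_j$. Within
this class the first characteristic varieties of every depth, including their
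translated components and isolated points, are determined by the intersection
lattice. So is the monodromy on the first cohomology of the Milnor fiber,
which in rank at least three has order one or three.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the multivariable Alexander invariants of germs
all of whose branches are hyperplanes. For a germ of a plane curve, the depth
$\dim H^1$ of a rank one local system and its Hodge theoretical refinement can
be read from a resolution (cf.\ \cite{CL}). In higher dimensions the depth
involves the superabundance of linear systems defined by ideals of
quasiadjunction (cf.\ \cite{L}). It is a long-standing problem whether, for an
arrangement, it is nevertheless a function of the intersection lattice.

The components of the characteristic varieties which contain the trivial
character are combinatorial (cf.\ \cite{CS}, \cite{LY}, \cite{FY}), while the
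fundamental group is not (cf.\ \cite{Ry}). The difficulty lies in the isolated
points and the translated components. The first examples of the latter were
subarrangements of monomial reflection arrangements (cf.\ \cite{S}, \cite{C}).
More is known for the characters which give the cohomology of the Milnor fiber.
Their depth was found for graphic and signed graphic arrangements \cite{MP},
for the monomial reflection arrangements themselves \cite{MPP}, \cite{D}, and
for lines with at most triple points \cite{PS}. Recently Xie, Yu and Zheng
\cite{XYZ} showed that in rank at least three such a character of positive
depth has order at most five.

We solve the problem, for all characters and in all dimensions, for
{\it binomial} (or gain graphic) arrangements, in which each equation
involves at most two variables. This class contains all graphic arrangements,
all subarrangements of monomial reflection arrangements, and all unions of
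lines through three non-collinear points. We show that the part of $H^1$
coming from the support of a character is induced either by a rank two flat or
by one of six explicit families of pencils (Theorem \ref{class}). We deduce
that binomial arrangements with isomorphic lattices have the same first
characteristic varieties (Theorem \ref{main}). In the plane it is enough that
one of the two is binomial. We do not settle the problem for arbitrary
arrangements.

The method is to regard a cohomology class as an invariant tensor. In three
variables the local system is a product of three local systems on punctured
multiplicative groups, and its $H^1$ is the space of invariants in their
convolution. The Tannakian formalism for convolution is due to Gabber and
Loeser \cite{GL} and Katz \cite{K}. From Katz we also take the idea of
recognizing the groups by Frobenius weights. We use these weights for all
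Kummer twists at once.

Section \ref{pencils} contains the definitions and the list of pencils. In
section \ref{conv} we show that the list is complete. Section \ref{two} treats
the hyperplanes with trivial monodromy, using Artal's twisted intersection
form \cite{A}. The applications are in section \ref{lattice}.

\section{Binomial arrangements and pencils}\label{pencils}

Let $\A$ be an arrangement in $\PP^{n-1}$ with complement $U$. Its rank is the
dimension of the span of its equations. A character $\chi$ of $\pi_1(U)$ is
given by its values $\chi_H$ on the meridians, subject to $\prod\chi_H=1$. Its
{\it depth} is $d(\A,\chi)=\dim H^1(U,\chi)$, and the characteristic varieties
are $V_k(\A)=\{\chi \mid d(\A,\chi)\ge k\}$. The hyperplanes with $\chi_H\ne1$
are called {\it ramified}. They form the {\it support} $\A_\chi$, with
complement $U_\chi$.

The depth depends only on $\pi_1(U)$ and $\chi$. So we can discard variables
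which do not occur in $\A$, or pass to a generic plane section. Pull back by a
dominant morphism of smooth varieties is injective on $H^1$. Finally, $V_k(\A)$
is a finite union of torsion translates of subtori (cf.\ \cite{Ar}, \cite{BW}),
so characters of finite order are dense in it.

We call $\A$ {\it binomial} if its hyperplanes have the form $x_i=0$ or
$x_i=cx_j$ with $c\ne0$. We say that the latter {\it joins} $i$ and $j$. This
defines a graph $\Gamma(\A)$ on the set of variables occurring in $\A$.

Let $N\ge1$, and let $X,Y,Z,W$ be the $N$-th powers of variables $x,y,z,w$.
Consider the following triples $Q_1,Q_2,Q_3$.
\begin{enumerate}
\item[(A)] $Y-Z,\quad Z-X,\quad X-Y$.
\item[(A$'$)] $X(Y-Z),\quad Y(Z-X),\quad Z(X-Y)$.
\item[(B)] $(Y-\lambda Z)(Z-\lambda X),\quad (Y-Z)(Z-X),\quad Z(Y-\lambda X)$,
where $\lambda\ne0,1$.
\item[(C)] $Q_j=(Y-\lambda_jZ)(Z-\lambda_jX)(X-\lambda_jY)$, where the
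$\lambda_j$ are distinct and $\lambda_1\lambda_2\lambda_3=1$.
\item[(D)] For $\lambda\ne0,\pm1$,
\begin{align*}
Q_1&=(Y^2-\lambda Z^2)(Z^2-\lambda X^2)(\lambda Y-X)^2,\\
Q_2&=(\lambda Y^2-Z^2)(\lambda Z^2-X^2)(Y-\lambda X)^2,\\
Q_3&=(Y^2-X^2)(XY-Z^2)^2.
\end{align*}
\item[(E)] $(X-Y)(Z-W),\quad (X-Z)(Y-W),\quad (X-W)(Y-Z)$.
\end{enumerate}
Each triple spans a pencil. In (B) one has $Q_1-\lambda Q_2=(1-\lambda)Q_3$,
and in (D) one has $Q_1-Q_2=\lambda(1-\lambda^2)Q_3$. In (C) one has
$Q_j/(\lambda_jXYZ)=\sigma_2-e_2+\lambda_j(e_1-\sigma_1)$, where $\sigma_i$ and
$e_i$ are the elementary symmetric functions of the $\lambda_j$ and of
$Y/Z,Z/X,X/Y$. The triples other than (D) are familiar multinets (cf.\
\cite{FY}, \cite{PY}). The triple (D) is a non-linear pull back of the pencil
of Suciu's deleted $B_3$ arrangement \cite{S}.

We say that $\chi$ has {\it type} (A), \dots, (E) if, after permuting and
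rescaling the variables, it is the monodromy of
\begin{equation}\label{euler}
Q_1^{\alpha_1}Q_2^{\alpha_2}Q_3^{\alpha_3},\qquad
\alpha_j\in\C-\Z,\quad \alpha_1+\alpha_2+\alpha_3=0,
\end{equation}
where in type (D) we require $\alpha_3=1/2$.

If the support has rank two, then $U_\chi$ is homotopy equivalent to a punctured
line and $d(\A_\chi,\chi)=\#\A_\chi-2$. The remaining cases are as follows.

\begin{thm}\label{class}
Let $\A$ be binomial of rank at least three and let $\A_\chi=\A$. Then
$d(\A,\chi)>0$ if and only if $\chi$ has one of the types {\rm (A)--(E)}. In
that case the depth is one, except that it is two if $\chi$ has type {\rm (A)}
with all $N\alpha_j\in\Z$.
\end{thm}

The ``if'' part is immediate. The local system (\ref{euler}) is pulled back
from $\PP^1$ minus three points, where $H^1$ has dimension one. The class
vanishes on the three punctured disks, since the monodromy there is non-trivial.
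Hence its pull back has no residues along the unramified components of
$Q_1Q_2Q_3=0$ and comes from $U_\chi$. The rest is proved in \ref{proofclass}.

\section{Depth and convolution}\label{conv}

We consider multivalued functions
\begin{equation}\label{f}
f(t)=t^a\prod_{s\in S}(t-s)^{\alpha_s},\qquad a,\alpha_s\in\Q/\Z,\quad
\alpha_s\neq0,
\end{equation}
where $S\subset\Gm$ is finite and non-empty. We call $\alpha_s$ the
{\it weight} of $s$. We put $b=a+\sum\alpha_s$, so that $f$ has {\it exponent}
$a$ at $0$ and $b$ at $\infty$. We call $f$ {\it primitive} if no
multiplication by $\zeta\ne1$ preserves the weighted set $S$.

\subsection{Tannakian groups}
In this subsection the ground field is $\bar{\mathbb F}_p$ with $p$ odd,
exponents have denominators prime to $p$, and sheaves are $\ell$-adic. Let
$P(f)$ be the perverse sheaf on $\Gm$ obtained by extending the Kummer sheaf of
$f$ by zero and shifting by one. After a half Tate twist it is pure of weight
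zero over a finite field. These sheaves and their convolutions are tame. We
shall use the following facts.

\smallskip
(K1) The perverse sheaves on $\Gm$ having no subobject or quotient of Euler
characteristic zero form a Tannakian category under middle convolution $*$
(cf.\ \cite{GL}, \cite[Ch.~2, 3]{K}). The unit is $\delta_1$, the dual is the
Verdier dual composed with $t\mapsto1/t$, and the dimension is the Euler
characteristic. Thus $\dim P(f)=\#S$. We identify an object $M$ with the
corresponding representation of its group $G(M)$. For pure $M$ this group is
reductive, and we write $\s(M)$ for the derived algebra of its Lie algebra.

(K2) If $f$ is primitive, the identity component of $G(P(f))$ acts irreducibly
(cf.\ \cite[Cor.~8.3]{K}).

(K3) Let $M$ be pure of weight zero. For each exponent $c$ there is a
semisimple operator $h_c$ on $M$ which normalizes $\s(M)$ and has the following
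property. Let $M'$ be a subobject of a tensor construction of $M$ which is
defined over a finite field, e.g.\ an isotypic component. Then $h_c$ preserves
$M'$. Its non-zero eigenvalues there are $-e$ for each Jordan block of size $e$
and exponent $c$ at $0$, and $+e$ for each such block at $\infty$.

Indeed, by \cite[Thm.~16.1]{K} these are the weights of Frobenius on Deligne's
fiber functor, after twisting by $t^{-c}$. The weights define an element $h_c$
of the Lie algebra of the Frobenius torus. It normalizes $\s(M)$ because $G(M)$
is normal in the arithmetic group (cf.\ \cite[Thm.~6.1]{K}). Note that the
$h_c$ determine the generic rank of $M'$. In particular, a one-dimensional $M'$
killed by all $h_c$ is a skyscraper sheaf $\delta_m$.

(K4) The vanishing cycles of $P(f)*P(f')$ at $m\in\Gm$ are a sum of rank one
characters with exponents $\alpha_s+\alpha'_{s'}$, one for each pair
$(s,s')\in S\times S'$ with $ss'=m$. This is the Thom--Sebastiani formula
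(cf.\ \cite{RL}).

\begin{lem}\label{groups}
Let $f$ be primitive, let $[k]$ be the map $t\mapsto t^k$ with $p\nmid k$, and
let $V=[k]_*P(f)$. Then $\s(V)=\s(P(f))$. If $\dim V\ge2$, this algebra is
$\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$, and it is
$\mathfrak{sl}(V)$ if $a\ne b$.
\end{lem}

\begin{proof}
The tensor functor $[k]_*$ embeds $G(V)$ in $G=G(P(f))$. For a representation
$M$ of $G$ we have $\Hom(\delta_1,[k]_*M)=\bigoplus_{\zeta^k=1}\Hom(\delta_\zeta,M)$.
The $\delta_\zeta$ have finite order, so every $G(V)$-invariant vector is fixed
by $G^0$. A reductive subgroup is determined by its invariant tensors, and hence
$G(V)\supset G^0$.

The traceless part of $h_a$ on $P(f)$ lies in $\s(P(f))$, by (K2) and Schur's
lemma. The spectrum of $h_a$ is $(-1,0,\dots,0)$ if $a\ne b$, and
$(1,0,\dots,0,-1)$ if $a=b$. By Kostant's theorems (cf.\
\cite[Thms.~1.1, 1.2]{ESDE}), an irreducible semisimple subalgebra containing
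such a traceless part is $\mathfrak{sl}$ in the first case, and $\mathfrak{sl}$,
$\mathfrak{sp}$ or $\mathfrak{so}$ in the second.
\end{proof}

\begin{lem}\label{orth}
Let $P=P(f)$ have $\s(P)=\mathfrak{so}_d$ with $d\ge3$. Then $a=b$. After a
multiplicative translation, $S$ contains $\pm1$ and is stable under
$s\mapsto1/s$, with $\alpha_{1/s}=-\alpha_s$. In particular
$\alpha_{\pm1}=1/2$ and $d$ is even.
\end{lem}

\begin{proof}
By Kostant's theorem $a=b$, so all $h_c$ lie in $\mathfrak{so}_d$. They kill
the invariant line in $\mathrm{Sym}^2P$, which is therefore some $\delta_m$.
Translating, we can take $m=1$. Then $P$ is self-dual, and this gives the
symmetry of $S$.

The pairing is detected on the one-dimensional space $H^2_c$ of the curve
$tt'=1$ with coefficients in the generically constant sheaf of $f(t)f(t')$. The
interchange of $t$ and $t'$ acts on this constant sheaf by a sign $\epsilon$.
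Because of the odd shift, the pairing has sign $-\epsilon$. If one of the fixed
points $\pm1$ is not in $S$, the stalk there shows that $\epsilon=1$. Then the
pairing is alternating, a contradiction.
\end{proof}

\subsection{Invariants of a triple}
We return to the complex numbers. Let $f_1,f_2,f_3$ be primitive, with data
$S_i,a_i,b_i$, and let $k=(k_1,k_2,k_3)$ be positive integers with greatest
common divisor one. Let $U'$ be the complement to the divisors $t_i\in S_i$ in
the torus $T'=\{t_1^{k_1}t_2^{k_2}t_3^{k_3}=1\}$. Let $L$ be the local system
of $f_1(t_1)f_2(t_2)f_3(t_3)$ on $U'$. It does not change if we add
$(k_1c,k_2c,k_3c)$ to $(a_1,a_2,a_3)$. We call this a {\it shift}.

\begin{prop}\label{triples}
If $H^1(U',L)\ne0$, then it is one-dimensional. Up to a permutation, a
translation in $T'$ and a shift, one of the following holds.
\begin{enumerate}
\item[(i)] $k=(1,1,1)$, $S_i=\{1\}$, and either $b_i=a_{i+1}$ for all
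$i\in\Z/3$ or $b_i=a_{i-1}$ for all $i$.
\item[(ii)] $k=(1,1,2)$, $f_1=(t-1)^\alpha$, $f_2=t^{1/2}f_1$,
$f_3=(t^{-1}+1)^{-2\alpha}$.
\item[(iii)] $k=(1,1,1)$, $f_1=f_2=(t-\lambda)^{\alpha_1}(t-1)^{\alpha_2}$,
$f_3=(t^{-1}-\lambda)^{-\alpha_1-\alpha_2}$.
\item[(iv)] $k=(1,1,1)$, $f_1=f_2=f_3=\prod_{j=1}^3(t-\lambda_j)^{\alpha_j}$,
with $\prod\lambda_j=1$ and $\sum\alpha_j=0$.
\item[(v)] $k=(1,1,2)$, $f_1=(t-\lambda)^{\alpha_1}(t-\lambda^{-1})^{\alpha_2}$
with $\alpha_1+\alpha_2=1/2$, $f_2=t^{1/2}f_1$, and
$f_3=(t^2-1)^{1/2}(t-\lambda)^{2\alpha_1}(t-\lambda^{-1})^{-2\alpha_1}$.
\end{enumerate}
In particular $k$ and the weighted sets $S_i$ determine $L$, except that there
are two choices in {\rm (i)}.
\end{prop}

\begin{proof}
Spread the data out over a finitely generated subring of $\C$ and reduce at a
general closed point. By generic base change and the comparison theorem,
$\dim H^1$ is preserved. The failure of primitivity and the alternatives
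(i)--(v) are expressed by conditions on the exponents and weights, together with
finitely many equations of the form ``a monomial in the points of the $S_i$
equals $\pm1$''. We choose the closed point so that none of these equations
becomes true unless it was true before. Thus we may work over
$\bar{\mathbb F}_p$ with $p$ large.

Put $P_i=P(f_i)$, $V_i=[k_i]_*P_i$ and $d_i=\#S_i=\dim V_i$. Let $M$ be the
direct image of $P_1\boxtimes P_2\boxtimes P_3$ under $\prod t_i^{k_i}$. The
weights are non-zero, so each $P_i$ is also the full direct image from
$\Gm-S_i$. Base change for the exceptional inverse image at $1$ therefore gives
$\Hom(\delta_1,M)=H^1(U',L)$. The perverse sheaf $M$ contains the middle
convolution of the $V_i$, with quotient of Euler characteristic zero. Hence
\begin{equation}\label{inv}
H^1(U',L)=(V_1\otimes V_2\otimes V_3)^G,\qquad G=G(V_1\oplus V_2\oplus V_3).
\end{equation}
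Let $\tau\ne0$ be an invariant and let $\s=\s(V_1\oplus V_2\oplus V_3)$. By (K3)
every $h_c$ kills $\tau$. Each $h_c$ is the sum of an element of $\s$ and of an
operator which is scalar on each $V_i$. Put
$$Z_i^0=\{c\mid k_ic=a_i\},\qquad Z_i^\infty=\{c\mid k_ic=b_i\}.$$
These are cosets of the subgroup of order $k_i$. On $V_i$, the operator $h_c$
has a simple eigenvalue $-1$ if $c\in Z_i^0$, a simple eigenvalue $+1$ if
$c\in Z_i^\infty$, and no other non-zero eigenvalues. If two of the $d_i$ equal
one then so does the third, and so there are three cases.

\smallskip
{\it Case 1: all $d_i=1$.} Here $a_i\ne b_i$, and $h_c\tau=0$ says that
$\sum_i({\bf 1}_{Z_i^\infty}-{\bf 1}_{Z_i^0})=0$. Let $k_1\le k_2\le k_3$.
Summing against $c\mapsto e^{2\pi\sqrt{-1}k_1c}$ shows that $k_2=k_1$. The third
term is then invariant under translation by $1/k_1$, so $k_1$ divides $k_3$.
Thus $k_1=k_2=1$, and $k_3\le2$ by comparing supports.

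If $k_3=1$, the $b_i$ are a permutation of the $a_i$ without fixed points. If
$k_3=2$, then $\{a_1,a_2\}=Z_3^\infty$ and $\{b_1,b_2\}=Z_3^0$. By (K4) applied to
$V_3^\vee=P_1*P_2$, the point $S_1\times S_2\times S_3$ lies on $T'$. This gives
(i) and (ii).

\smallskip
{\it Case 2: $d_3=1$ and $d_1,d_2\ge2$.} Then $V_2^\vee=V_1\otimes V_3$. For
$c\in Z_3^0$ the eigenvalues of $h_c$ on $V_1$ and $V_2$ are matched in pairs
with sum $1$. This forces $d_1=d_2=2$, with both spectra equal to $(1,0)$. Hence
$a_i\ne b_i$ and $Z_3^0\subset Z_i^\infty$ for $i=1,2$. Similarly
$Z_3^\infty\subset Z_i^0$.

For all other $c$ the spectra on $V_1$ and $V_2$ are opposite. So
$Z_1^0\cup Z_1^\infty=Z_2^0\cup Z_2^\infty$, and $k_1=k_2$. The cosets
$Z_1^\infty$ and $Z_2^\infty$ meet, so they are equal, and then they equal
$Z_3^0$. Therefore $k=(1,1,1)$, $b_1=b_2=a_3$, and likewise $a_1=a_2=b_3$. Now
(K4) applied to $P_2^\vee=P_1*P_3$ gives (iii).

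\smallskip
{\it Case 3: all $d_i\ge2$.} By Lemmas \ref{groups} and \ref{orth}, $\s$ acts on
each $V_i$ through $\mathfrak{sl}$, $\mathfrak{sp}$ or an even orthogonal algebra.
These are simple except for $\mathfrak{so}_4$. Since $\tau$ exists, each simple
ideal of $\s$ acts on at least two of the $V_i$, and the product of its central
characters is trivial.

Suppose first that $\mathfrak{so}_4$ does not occur. Then $\s$ is simple. The
condition on central characters leaves three possibilities: three isomorphic
standard representations of $\mathfrak{sl}_3$; the representations of dimensions
$4,4,6$ of $\mathfrak{so}_6$; and the triality triple of $\mathfrak{so}_8$. In the
last two, take $c$ such that $h_c$ has spectrum $(1,0,\dots,0,-1)$ on a vector
representation. On a half-spin representation it then has two multiple
eigenvalues, which is impossible.

For $\mathfrak{sl}_3$, the four possible spectra of $h_c$ have different traceless
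parts, so $h_c$ has the same spectrum on all $V_i$. Since $\tau$ is the
determinant, this spectrum has trace zero. Hence all six cosets coincide, so
$k=(1,1,1)$ and all $a_i,b_i$ are equal. The line $\Hom_\s(V_1,V_i)$ is killed by
all $h_c$, so $P_2$ and $P_3$ are translates of $P_1$. After a translation and a
shift we have $P_1=P_2=P$ and $P_3=P*\delta_m$, with $P$ as in (iv). The only
one-dimensional constituent of $P*P*P$ is $\Lambda^3P$. By (\ref{inv}) and the
pencil (C), it is $\delta_1$. So $m=1$ and we have (iv).

Suppose now that $\s$ acts on $V_3$ through
$\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Since $\mathfrak{so}_3$
does not occur, an ideal $\mathfrak{sl}_2$ acts only by standard representations,
and hence on exactly two of the $V_i$. It follows that $(d_1,d_2,d_3)$ is
$(4,4,4)$, with one ideal for each pair of indices, or $(2,2,4)$.

Consider $(4,4,4)$. On each $V_i$ the spectrum of $h_c$ is zero or $(1,0,0,-1)$,
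and in the latter case $h_c$ has a non-zero component in both ideals acting on
$V_i$. So all six cosets coincide and $k=(1,1,1)$. The group $G$ preserves each
$V_i$, hence each ideal. So $\Lambda^2P_3$ is a sum of two non-isomorphic
three-dimensional objects with Lie algebra $\mathfrak{so}_3$. On each of them
$h_c$ has spectrum $(1,0,-1)$ for one $c$ and vanishes for the others. By (K3)
they have generic rank one, so they are of the form $P(f)$. This contradicts
Lemma \ref{orth}.

Consider $(2,2,4)$, where $V_3^\vee=V_1\otimes V_2$. Either $h_c$ vanishes on all
three spaces, or its spectra on $V_1,V_2$ are $(1,0)$ and $(-1,0)$ in some order.
So $Z_1^0=Z_2^\infty$ and $Z_1^\infty=Z_2^0$, and the disjoint union of these two
cosets is $Z_3^0=Z_3^\infty$. Therefore $k=(1,1,2)$. After a shift we have
$a_1=b_2=a_3=b_3=0$ and $a_2=b_1=1/2$.

By Lemma \ref{orth} we may take $S_3=\{1,-1,\lambda,\lambda^{-1}\}$ with weights
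$\frac12,\frac12,\gamma,-\gamma$. Let $(x_i,\alpha_i)$ and $(y_j,\beta_j)$ be the
weighted points of $S_1$ and $S_2$. By (K4) the four pairs
$(x_iy_j,\alpha_i+\beta_j)$ are
$$(1,\tfrac12),\quad(1,\tfrac12),\quad(\lambda^2,\gamma),\quad(\lambda^{-2},-\gamma).$$
The first two have different $i$ and different $j$. So we may number the points
so that these four correspond to $(i,j)=(1,2),(2,1),(1,1),(2,2)$. As
$\alpha_1+\alpha_2=1/2$, we get $\beta_i=\alpha_i$ and $\gamma=2\alpha_1$. We also
get $y_1=1/x_2$, $y_2=1/x_1$ and $x_1/x_2=\lambda^2$. A translation makes
$x_1=\lambda$, which is (v).

In all the cases which occur, the space of $\s$-invariants is one-dimensional.
\end{proof}

\subsection{Proof of Theorem \ref{class}}\label{proofclass}
For a given $\A$, the characters of the listed types form a closed subset of the
set of characters with support $\A$. So do the exceptional ones. By the density
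of torsion points we may assume that $\chi$ has finite order.

In three variables put $u_1=y/z$, $u_2=z/x$, $u_3=x/y$. We say that the lines
$u_i=s$, $s\in\C^*$, have {\it direction} $i$, and we call the coordinate lines
{\it sides}. By a {\it triple point} we mean a point of the torus
$T=\{u_1u_2u_3=1\}$ lying on lines of all three directions.

\begin{lem}\label{plane}
Let $n=3$ and $\A=\A_\chi$. If exactly two directions occur in $\A$, then
$H^1(U\cap T,\chi)=0$. If all three occur and this space is non-zero, then $\chi$
has one of the types {\rm (A)--(D)}. The dimension is then at most two, and it is
one unless $\chi$ has type {\rm (A)} with all $N\alpha_j\in\Z$.
\end{lem}

\begin{proof}
The first claim is the K\"unneth formula. For the others, $\chi$ is the monodromy
of $\prod f_i(u_i^{N_i})$ with $f_i$ primitive, where $N_i$ is the order of the
symmetry group of the weighted set in direction $i$. Put
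$k_i={\rm lcm}(N_1,N_2,N_3)/N_i$. Then $t_i=u_i^{N_i}$ is an isogeny $T\to T'$, and
\begin{equation}\label{descent}
H^1(U\cap T,\chi)=\bigoplus_L H^1(U',L),
\end{equation}
where $L$ runs over the local systems which pull back to $\chi$. They differ only
in the exponents $a_i$, so Proposition \ref{triples} applies to each of them.

In (i) the exponents of $X,Y,Z$ in $\prod f_i$ are $a_3-b_2$, $a_1-b_3$,
$a_2-b_1$. So the two choices give (A) and (A$'$). Cases (iii) and (iv) give (B)
and (C). In (ii) and (v) we have $N_1=N_2=2N_3$, and with $N=N_3$ they give (B)
with $\lambda=-1$ and (D). Two summands of (\ref{descent}) are non-zero only if
both choices in (i) pull back to $\chi$, i.e.\ if all $N\alpha_j\in\Z$.
\end{proof}

In the exceptional case the pencils (A) and (A$'$) do give two classes on $U$.
They are independent, since they lie in different summands of (\ref{descent}).

Now discard the variables not occurring in $\A$. If $\Gamma(\A)$ is disconnected,
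the affine cone over $U$ is a product, and $H^1=0$ by the K\"unneth formula. So
assume that $\Gamma(\A)$ is connected. For $n=3$ the theorem follows from Lemma
\ref{plane}.

Let $n\ge4$, and take any edge $ij$. On the torus part of $U$, consider the
projection forgetting $x_i$. The character is non-trivial on its general fiber.
By the Leray spectral sequence over a Zariski open set, $H^1(U,\chi)$ injects into
the cohomology of this fiber. Hence it injects into the cohomology of the torus
part of the plane
$$x_i=x,\qquad x_j=y,\qquad x_l=c_lz\quad(l\ne i,j),$$
with $c_l$ generic. At least two directions are ramified in this plane. So if
$H^1(U,\chi)\ne0$, the restriction of $\chi$ has one of the types (A)--(D).

In each of these types, every ramified line other than a side passes through a
triple point. Since the $c_l$ are generic, hyperplanes joining $i,l$ and $j,m$ can
give a triple point only if $l=m$. Thus $i$ and $j$ have the same other neighbors.
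This holds for every edge, so $\Gamma(\A)$ is complete.

Form a graph on the lines $x=sz$ and $y=sz$, two lines being adjacent if they meet
at a triple point. We have just seen that it has at least $n-2$ components. In
types (A)--(D) the corresponding graph is connected for every pair of directions,
with one exception: in type (B), the two directions with $2N$ lines give two
components. So $n=4$, the restriction has type (B) in the variables $x,y,z$ as
written, and the depth is at most one.

From (B) we read off that $x_i=0$ and $x_j=0$ are unramified. We also see that on
each triangle containing $ij$ the hyperplanes are those of (A) up to rescaling,
with constant weights $\alpha_{ij}$ on each edge. Moreover
$\alpha_{il}=\alpha_{jm}$ and $\alpha_{ij}+\alpha_{il}+\alpha_{im}=0$. Since $ij$
was arbitrary, $\chi$ has type (E). \qed

\begin{remark}
For unitary $\chi$ take representatives $0<\alpha_j<1$. If $\sum\alpha_j=1$, the
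class is the pull back of the square integrable form
$t^{\alpha_1-1}(1-t)^{\alpha_2-1}dt$. If $\sum\alpha_j=2$, it is conjugate to such
a class. Thus the polytopes which play here the role of the faces of
quasiadjunction of \cite{CL} are images of the triangle $\sum\alpha_j=1$, or of
segments and points in it.
\end{remark}

\section{Unramified hyperplanes}\label{two}

Let $\A$ be any arrangement and let $\chi\ne1$ have finite order. An unramified
$H\in\A$ is called {\it split} if $\chi$ is trivial on $H\cap U_\chi$. This means
that $\prod_{K\supset F}\chi_K=1$ for each codimension two flat $F\subset H$, which
is a combinatorial condition. Let $\mathcal B$ be the set of split hyperplanes. The
residue sequence
$$0\to H^1(U_\chi,\chi)\to H^1(U,\chi)\to\C^{\mathcal B}\to H^2(U_\chi,\chi)$$
gives
\begin{equation}\label{sum}
d(\A,\chi)=d(\A_\chi,\chi)+\kappa(\A,\chi),
\end{equation}
where $\kappa$ is the dimension of the kernel of the last map.

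Pass to a generic plane section, and choose on each split line a flat section of
norm one. Define a Hermitian matrix $I$ indexed by $\mathcal B$ as follows. Put
$I_{HH}=1-\#(H-U_\chi)$. For $H\ne K$, let $I_{HK}$ be the ratio of the two
sections at $H\cap K$ if this point is in $U_\chi$, and zero otherwise. The next
lemma is due to Artal \cite{A}. We recall the argument.

\begin{lem}\label{artal}
The matrix $I$ is negative semidefinite, and $\kappa$ is its corank.
\end{lem}

\begin{proof}
Blow up the multiple points of $\A_\chi$, and let $\tilde Y$ be the minimal
resolution of the cyclic cover defined by $\chi$. A split line has become disjoint
from the branch locus, and its preimage is a disjoint union of copies of it. Up to
a positive factor, $I$ is the intersection matrix of the $\chi$-eigencombinations
of these copies. Every curve of $\tilde Y$ over the support has a non-trivial
stabilizer. So $H^2(\tilde Y)_\chi$ injects into $H^2(U_\chi,\chi)$. By the Hodge
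index theorem, the intersection form is negative definite on divisor classes in
$H^2(\tilde Y)_\chi$.
\end{proof}

\begin{lem}\label{real}
Let $\A\subset\PP^2$ be binomial, and let $\A'$ be any line arrangement with the
same lattice. Then $\A'$ is lattice isotopic to a binomial arrangement with the
same sides and the same division into directions.
\end{lem}

\begin{proof}
For each vertex of the coordinate triangle, choose a point lying exactly on those
lines of $\A'$ which correspond to lines through this vertex. The three points can
be taken distinct. If they are not collinear, we are done.

Otherwise the line containing them is not in $\A'$, since no line contains the
three vertices. So $\A$ has no sides. Send this line to infinity. Then $\A'$
consists of lines $v_i=s$, where $v_1+v_2+v_3=0$. In the coordinates $z=1$,
$y=1+\varepsilon v_1$, $x=1-\varepsilon v_2$, it is the limit of the arrangements
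$u_i=e^{\varepsilon s}$. These have the same lattice for small $\varepsilon$.
\end{proof}

A lattice isotopy preserves all depths, by Randell's theorem \cite{R}. An
automorphism of the field $\C$ preserves the depth of every character of finite
order, with the same labels. Indeed, on \'etale cohomology it replaces $\chi$ by a
Galois conjugate, and conjugate characters have equal depth.

\begin{prop}\label{kappa}
If $\A$ is binomial and $\A'$ is any arrangement with the same lattice, then
$\kappa(\A,\chi)=\kappa(\A',\chi)$.
\end{prop}

\begin{proof}
We may assume that $\A=\A_\chi\cup\mathcal B$. If $\A_\chi$ has rank two, then
$\kappa=\#\mathcal B$. So let the rank be at least three. A split hyperplane
contains a codimension two flat of $\A_\chi$, so we may assume that all $n$
variables occur in $\A_\chi$.

The diagonal of $I$ and the positions of its zeros are combinatorial. Hence the
claim is clear if $I$ is strictly diagonally dominant. It is also clear if the
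split lines are concurrent, or if the graph of $I$ is a forest, since then the
non-zero entries off the diagonal can be normalized to $1$.

\smallskip
{\it Case 1: $n\ge4$.} The trace of a ramified hyperplane on a split one must also
be the trace of another ramified hyperplane. So if $x_i=0$ is split, then
$\Gamma(\A_\chi)$ is a star with center $i$. If $x_i=cx_j$ is split, then every
ramified hyperplane involves $x_i$ or $x_j$. Moreover, for each $l\ne i,j$, the
ramified hyperplanes joining $i,l$ are matched with those joining $j,l$, with
inverse monodromy, and both sets are non-empty.

It follows that there are only three possibilities for a non-empty $\mathcal B$.
It is a single coordinate hyperplane; or all its members join the same pair; or
$n=4$, its members join $1,2$ or $3,4$, and $\A_\chi$ consists of $d$ hyperplanes
on each of the edges $13,14,23,24$. In the first two the split lines are
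concurrent.

In the third, $I_{HH}=1-2d$, and each of the two pairs is joined by at most $d$
split hyperplanes. So $I$ is strictly diagonally dominant unless
$\#\mathcal B=2d$. In that case each hyperplane on $13$ is matched with each on
$23$, and similarly around the $4$-cycle. Hence $\chi$ is the monodromy of
$(F_1/F_2)^\alpha$, where $F_1$ is the product of the equations on $13,24$ and
$F_2$ is the product of those on $14,23$. In any realization $F_1/F_2$ has no
zeros or poles on a split hyperplane, so it is constant on their union. Again the
non-zero entries off the diagonal can be normalized to $1$.

\smallskip
{\it Case 2: $n=3$ and some direction contains no ramified line.} Then each
ramified line passes through one of two vertices. Let $\ell$ be the line joining
them, and suppose that there is a split line other than $\ell$. It misses both
vertices, and $\ell$ is unramified. Send $\ell$ to infinity, so that $\A_\chi$
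consists of lines $u=s$ and $v=s$. Each split line other than $\ell$ is the graph
of an affine bijection between these two sets of values which reverses the
weights. Each set has at least two elements, and this description holds for
$\A'$ as well.

Use one graph to identify the two sets. Then $\chi$ is the monodromy of
$g(u)/g(v)$, where $g=\prod(u-s)^{\alpha_s}$. The graphs generate a cyclic group
of permutations of the weighted set, and this group is determined by the lattice.
For a suitable origin the graphs are lines $v=\zeta u$. Choose rational lifts of
the $\alpha_s$ invariant under the group.

By the remarks above we may assume that $\ell\in\mathcal B$ and that the origin
lies in $U_\chi$. Then $e=\sum\alpha_s$ is an integer. Take the branch $1$ of
$g(u)/g(v)$ on each graph, and the branch $(u/v)^e$ on $\ell$. The entries of $I$
off the diagonal are then $1$ and $\zeta^{\pm e}$. So $I$ depends on the
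realization only through the embedding of the cyclic group in $\C^*$. Any two such
embeddings are Galois conjugate, so the rank of $I$ is the same.

\smallskip
{\it Case 3: $n=3$ and all directions contain ramified lines.} By Lemma \ref{real}
we may take $\A'$ binomial with the same directions. No side is split. Let $S_i$
and $B_i$ be the positions of the ramified and of the split lines in direction
$i$, and write $s'$ for the position in $\A'$ corresponding to $s$. A point
$b\in B_3$ gives a weight reversing bijection $S_1\to S_2$, $s\mapsto1/(sb)$, and
similarly for $B_1,B_2$. Two split lines meet in $U_\chi$ exactly when their
directions differ. So we may assume that at least two $B_i$ are non-empty.

The ratios of elements of the same $B_i$ generate a group $\mu_m$ which preserves
all three weighted sets $S_i$. Its action is obtained by composing the bijections
above, so it is determined by the lattice. After applying a field automorphism to
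$\A'$, we have $(\zeta s)'=\zeta s'$ for $\zeta\in\mu_m$. In both arrangements,
enlarge each non-empty $B_i$ to a coset of $\mu_m$. The new lines are split, and
the old matrices are corresponding principal submatrices of the new ones.

Put $\#S_i=dm$. The new matrices have diagonal $-dm$. Each row has $m$ or $2m$
further non-zero entries, according as two or three $B_i$ are non-empty. So both
matrices are definite, and $\kappa=0$ for both arrangements, unless $d=1$, or
$d=2$ and all $B_i$ are non-empty. In these two cases we show that the matrices
agree.

The function $\rho(s)=s'/s$ is constant on $\mu_m$-orbits. It satisfies
$\rho(b)\rho(s)\rho(\tilde s)=1$ whenever $b$ matches $s$ with $\tilde s$. These
equations define an algebraic subgroup $R$ of a torus. Suppose that $\rho$ is in
its identity component. A generic path from $1$ to $\rho$ then deforms $\A$ to
$\A'$, keeping the lines distinct and the lines of $\mathcal B$ split. The flat
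sections vary continuously along the path. Their ratios can be taken in the finite
image of $\chi$, so $I$ is constant.

For $d=1$ the group $R$ is connected. For $d=2$ let $\rho_i$ be the ratio of the
values of $\rho$ on the two orbits in $S_i$. With suitable numbering, the equations
reduce to $\rho_1\rho_2=\rho_2\rho_3=1$ together with either $\rho_3=\rho_1$ or
$\rho_3\rho_1=1$. In the first alternative $R$ is connected. In the second it has
two components $\rho_1=\pm1$. In this alternative the ratio $t$ of two points from
different orbits in $S_1$ satisfies $t^2\in\mu_m$ and $t\notin\mu_m$, and so does
the corresponding ratio $t'=\rho_1t$. If $t'=-t$, then $m$ is even. Then some field
automorphism fixes $\mu_m$ and sends $t'$ to $t$. Applying it to $\A'$ puts $\rho$
in the identity component.
\end{proof}

\section{Characteristic varieties and the intersection lattice}\label{lattice}

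An isomorphism of intersection lattices identifies the meridians, and hence the
tori of characters.

\begin{thm}\label{main}
Let $\A$ and $\A'$ be binomial arrangements with isomorphic intersection lattices.
Then $V_k(\A)=V_k(\A')$ for all $k$. If $\A\subset\PP^2$, the same holds for an
arbitrary arrangement $\A'$ with the lattice of $\A$.
\end{thm}

\begin{proof}
The second statement follows from the first and Lemma \ref{real}. For the first it
is enough to consider $\chi\ne1$ of finite order. By (\ref{sum}), Proposition
\ref{kappa} and symmetry, it remains to show that
$d(\A'_\chi,\chi)\ge d(\A_\chi,\chi)$. This is clear in rank two. By Theorem
\ref{class} we may therefore assume that $\chi$ has one of the types (A)--(E) on
$\A$.

In type (E), let $Q_j'$ be the products of the corresponding equations of $\A'$.
The function $Q_1'/Q_2'$ is constant on each component of $Q_3'=0$. These components
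are connected to each other through points outside $Q_1'Q_2'=0$, so the constants
agree. Hence the $Q_j'$ lie in a pencil and the depth is positive.

In types (A)--(D), Lemma \ref{real} allows us to assume that $\A'_\chi$ is binomial
with the same sides, directions and triple points. We show that $\chi$ has the same
type on it, with the same $N$ and $\alpha_j$. Suppose that three subsets of $\C^*$
have $M$ elements each, and that all products of elements of the first two are
inverses of elements of the third. Then the second is stable under the ratios of
elements of the first. So all three are cosets of $\mu_M$.

This settles (A), (A$'$) and (B), whose lines other than sides consist of one or
two such triples with $M=N$. In (C) we get nine cosets of $\mu_N$. Their $N$-th
powers satisfy $x_iy_jz_l=1$ for all permutations $(i,j,l)$ of $(1,2,3)$. So the
vectors $(x_i),(y_i),(z_i)$ are proportional, and a rescaling gives (C).

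In (D) there are two such triples with $M=2N$, having the third set in common. Put
$t_i=u_i^N$. After a rescaling they are given in $\A'$ by
$$t_1^2=x_j,\qquad t_2^2=x_j^{-1},\qquad t_3^2=1\qquad(j=1,2).$$
Each of the two remaining families consists of $N$ lines of direction $3$. Its
lines define matchings which differ by a group of $N$ permutations, so it is a
coset of $\mu_N$. Write the two families as $t_3=w_1$ and $t_3=w_2$, where
$w_1^2=x_2/x_1=w_2^{-2}$.

In $\A$, choose a triple point $(u,v,\zeta_1)$ on the first family, and $\zeta$ with
$\zeta^{2N}=1$. Define $u^*,v^*$ by $uv^*\zeta=u^*v\zeta=1$. By the formulas (D),
$u^*$ and $v^*$ give a triple point with a line $\zeta_2$ of the second family. The
same four triple points in $\A'$ give $\zeta_1'\zeta_2'=\zeta'^2$, and so
$w_1w_2=1$. Rescaling $t_1$ and $t_2$ inversely so that $x_1=w_2$, we obtain (D)
with $\lambda=w_2$.
\end{proof}

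In particular, within this class the lattice determines the first Betti number of
every finite abelian cover of $U$. It also determines the monodromy on $H^1$ of the
Milnor fiber of $\prod\ell_H^{m_H}$, for arbitrary multiplicities $m_H>0$. In the
reduced case the answer is explicit. We write $G(N,N,n)$ for the arrangement
$\prod_{i<j}(x_i^N-x_j^N)=0$, and $G(N,1,n)$ for its union with the coordinate
hyperplanes.

\begin{cor}
Let $F$ be the Milnor fiber of a reduced binomial arrangement of rank at least
three. The monodromy on $H^1(F,\C)$ has order one or three. It is non-trivial
exactly for the following arrangements, up to permuting and rescaling the
variables:
\begin{enumerate}
\item $G(N,N,3)$ with $N\ge2$, and $G(N,N,4)$;
\item $G(N,1,3)$ with $N\equiv1 \pmod 3$;
\item the lines of {\rm (B)} with $N\equiv1\pmod3$, and the lines of {\rm (B)}
other than $z=0$ with $N\equiv0\pmod3$;
\item the lines of {\rm (C)}.
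\end{enumerate}
Each primitive cube root of unity then has multiplicity one, except for $G(N,N,3)$
with $3\mid N$, where it has multiplicity two.
\end{cor}

\begin{proof}
The eigenspaces of the monodromy are the spaces $H^1(U,\chi)$ with all $\chi_H$
equal. Apply Theorem \ref{class}. Each $Q_j$ has a simple linear factor, so the
$\alpha_j$ are congruent modulo $\Z$ and have order three. This excludes (D). A side
occurring in (A$'$) or (B) has weight $N\alpha_j$, which must be congruent to
$\alpha_j$ if the side is present and to $0$ if it is not.
\end{proof}

This contains the results of \cite{MP}, \cite{MPP} and \cite{D} on the monodromy of
graphic, signed graphic and monomial arrangements. For binomial arrangements it also
excludes the order five, the case of the vanishing conjecture of \cite{PS} left open
in \cite{XYZ}.

\begin{example}
For $B_3=G(2,1,3)$, Theorem \ref{class} gives one pencil (A) with $N=2$, four
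pencils (A$'$) with $N=1$, and six pencils (B) with $N=1$, $\lambda=-1$. These are
the eleven braid subarrangements. The only other pencil is (A$'$) with $N=2$. For
$\alpha_3=1/2$ its side $z=0$ is unramified, and we recover the translated component
found in \cite{S}.
\end{example}

\end{document}
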